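\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\divi}{div}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\FF}{{\mathbf{F}}}
\newcommand{\PP}{{\mathbf{P}}}
\newcommand{\QQ}{{\mathbf{Q}}}
\newcommand{\ZZ}{{\mathbf{Z}}}
\newcommand{\calH}{{\mathcal{H}}}
\newcommand{\calO}{{\mathcal{O}}}
\newcommand{\calW}{{\mathcal{W}}}
\newcommand{\calX}{{\mathcal{X}}}
\newcommand{\calY}{{\mathcal{Y}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Genus bounds over number fields]
{Genus bounds for curves over number fields\\ with completely split Jacobians}
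\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Curve, Jacobian, genus, gonality, Frobenius, Faltings height}
\subjclass[2020]{Primary 11G30; Secondary 14F30, 14G40, 14H40}

\begin{abstract}
Let $C$ be a curve of genus $g$ and geometric gonality $n$ over a number
field $K$, and suppose its Jacobian is $K$-isogenous to a product of
elliptic curves of average logarithmic height $h$. We prove that
\[
g\le c_K\,n^4h^2 .
\]
Nothing is assumed about the reduction of $C$, the number of distinct
factors, or the degree of the isogeny. In particular, if a hyperelliptic
Jacobian of large dimension $g$ splits completely over $\QQ$, then one of
its factors has naive height at least $\exp(c\sqrt g)$.

The proof replaces point counts by an obstruction modulo $p^2$. On a
product of elliptic curves, the sum of Frobenius and Verschiebung
preserves the Hodge filtration. We show that on a curve of small gonality
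it fails to do so on a positive proportion of the cohomology. It also
follows that a curve over $\QQ_p$ with $p\ge5$, with good reduction and
with real multiplication, satisfies $g\le120\,np^2$.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

Ekedahl and Serre~\cite{ES} asked whether there is a bound on the genus of
a curve in characteristic zero whose Jacobian is isogenous to a product of
elliptic curves. The largest example known has genus
$1777$~\cite{auffarth}. Over a fixed finite field $\FF_q$ the genus is
bounded~\cite{serre}, and Elkies, Howe and Ritzenthaler~\cite{EHR} showed
that it is at most $510\,q^{8\sqrt q+3}\log q$. Their result applies to a
curve over a number field once a small prime of good reduction is known.
In this article we give a bound that requires no such prime.

For an elliptic curve $E$ over a number field $K$, let $h(E)$ be the least
value of $1+h(1:a:b)$ over all equations $y^2=x^3+ax+b$ for $E$ over $K$,
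where $h(1:a:b)$ is the absolute logarithmic Weil height.

\begin{theorem}
\label{T:main}
For every number field $K$ there is a constant $c_K$ with the following
property. Let $C$ be a curve of genus $g\ge2$ and gonality $n$ over $K$
whose Jacobian is isogenous over $K$ to $E_1\times\cdots\times E_g$, and
let $h=\frac1g\sum h(E_i)$. Then
\[
g\le c_K\,n^4h^2 .
\]
\end{theorem}

\begin{corollary}
\label{C:hyper}
If a hyperelliptic curve of genus $g$ over $K$ has completely split
Jacobian, then the average logarithmic height of the factors is at least a
positive constant, depending only on $K$, times $\sqrt g$.
\end{corollary}

For comparison, one can find $g$ pairwise nonisogenous elliptic curves of
logarithmic height $O(\log g)$.

Theorem~\ref{T:main} rests on a local result that is simplest to state for
curves with good reduction. Say that a $g$-dimensional abelian variety $A$
has \emph{real multiplication} if $\End(A)\otimes\QQ$ contains a product
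of totally real fields, of total degree $g$, that is fixed pointwise by
the Rosati involution of some polarization. Completely split varieties are
examples, and so are the modular Jacobians $J_0(N)$.

\begin{theorem}
\label{T:good}
Let $p\ge5$, and let $C$ be a curve of genus $g$ and gonality $n$ over
$\QQ_p$ with good reduction. If $\Jac C$ has real multiplication over
$\QQ_p$, then $g\le120\,np^2$.
\end{theorem}

For curves over $\QQ_p$ of bounded gonality, this replaces the bound
of~\cite{EHR}, which is exponential in $\sqrt p$, by a quadratic one. Read
the other way, it says that the gonality grows linearly with the genus.
For $X_0(N)$ this goes back to Ogg's count of supersingular
points~\cite{ogg}; Theorem~\ref{T:good} shows that real multiplication
alone forces it. The lift to $\QQ_p$ is essential, because every abelian
variety over $\FF_p$ with squarefree Weil polynomial has real
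multiplication.

\begin{remark}
Theorem~\ref{T:main} does not settle the question of Ekedahl and Serre.
The bound depends on $h$, it says nothing when $n$ exceeds $g^{1/4}$, and,
as in~\cite{EHR}, the splitting must be defined over the base field.
\end{remark}

In Section~\ref{S:obstruction} we bound from below the rank of an
obstruction modulo $p^2$, and deduce Theorem~\ref{T:good}. Because the
rank is linear in the genus, the obstruction survives a moderate amount of
bad reduction; we show this in Section~\ref{S:bad}. A curve violating
Theorem~\ref{T:main} must therefore degenerate badly at many primes, and in
Section~\ref{S:proof} we see that this makes its height too large.
Section~\ref{S:app} gives an application to hyperelliptic equations.

\subsubsection*{Earlier work.}
The plan of forcing bad reduction at many primes and then applying a
height inequality is due to Kukulies~\cite{kukulies}. Chen, Lu and
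Zuo~\cite{CLZ} carried it to number fields, and treated powers of one
elliptic curve, and products of CM elliptic curves with isogenies of
bounded degree. Chen's recent proof of the Coleman--Oort conjecture in
large genus~\cite{chen} gives finitely many CM Jacobians in each genus
$g\ge1000$, but does not bound the genus. The obstruction to lifting the
Frobenius of a Jacobian modulo $p^2$ was studied by Dwork and
Ogus~\cite{DO}, and the lifting of the sum of the Frobenius correspondence
and its transpose by Ihara~\cite{ihara}. The main new ingredients here are
Propositions~\ref{P:rank} and~\ref{P:local}.

\subsubsection*{Conventions and notation.}
Curves are smooth, projective and geometrically connected unless we say
otherwise. Gonality is measured over an algebraic closure, while isogenies
and endomorphisms are defined over the base field. We write $k$ for an
algebraic closure of $\FF_p$, and normalize $p$-adic valuations by
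$v(p)=1$. The stable Faltings height is denoted $h_F$.

\section{An obstruction modulo $p^2$}
\label{S:obstruction}

Let $p\ge5$, and let $\calY$ be a smooth projective relative curve over
$\ZZ_p$ with special fiber $Y$. In this section we allow $Y_k$ to be
disconnected. The lattice $\calH=H^1_{\mathrm{dR}}(\calY/\ZZ_p)$ carries
the cup product, the isotropic direct summand $\Fil=H^0(\calY,\Omega)$,
and the crystalline Frobenius $\varphi$. We have
$\langle\varphi x,\varphi y\rangle=p\langle x,y\rangle$ and
$\varphi(\Fil)\subset p\calH$, and the operator
\[
T=\varphi+p\varphi^{-1}
\]
preserves $\calH$. Define bilinear forms on $H^0(Y,\Omega)=\Fil/p\,\Fil$ by
\[
b(\omega,\eta)=p^{-1}\langle\varphi\omega,\eta\rangle,\qquad
a(\omega,\eta)=p^{-1}\langle T\omega,\eta\rangle
              =b(\omega,\eta)-b(\eta,\omega),
\]
with values taken modulo $p$, and extend them $k$-bilinearly. If $T$
preserves $\Fil$ then $a=0$.

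\begin{proposition}
\label{P:rank}
Suppose every component of $Y_k$ has genus $g$ and gonality at most $n$,
and let $\rho$ be the rank of $a$. Then $g\le 60\rho+120\,np^2$.
\end{proposition}

We use the standard description of $b$ by local lifts of Frobenius
(see~\cite{DI,DO}). Let $F$ be the $k$-linear Frobenius endomorphism of
$Y_k$, and identify $F^*\Omega$ with $\Omega^{\otimes p}$. Then
$F^*\eta=(\iota\eta)^p$, where $\iota$ is the semilinear automorphism
induced by the inverse Frobenius of $k$. Choose lifts of Frobenius on the
members $U_\alpha$ of an affine cover. Their differences and their
differentials, divided by $p$, give a cocycle
$\xi=(\xi_{\alpha\beta}\colon\Omega^{\otimes p}\to\calO)$ and linear maps
$\zeta_\alpha\colon\Omega^{\otimes p}\to\Omega$. With $\mathcal C$ denoting
the Cartier operator, every rational differential $\eta$ satisfies
\begin{equation}
\label{EQ:DI}
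\zeta_\beta(\eta^p)-\zeta_\alpha(\eta^p)=d(\xi_{\alpha\beta}\eta^p),
\qquad
\mathcal C(\zeta_\alpha(\eta^p))=\eta .
\end{equation}
Up to a fixed sign, which we ignore, $b(\omega,\eta)$ is the Serre duality
pairing $\langle\xi,F^*\omega\cdot\eta\rangle$.

\begin{lemma}
\label{L:shift}
Let $Y_0$ be a component of $Y_k$. There are an effective divisor $Z$ on
$Y_0$ of degree at most $n(p^2+1)$ and a subspace
$W\subset H^0(Y_0,\Omega)$ of codimension at most $pn+2\rho$ such that
$\xi\eta^p$ vanishes in $H^1(Y_0,\calO(Z))$ for every $\eta\in W$.
\end{lemma}

\begin{proof}
Let $z$ be a rational function on $Y_k$ that is nonconstant of least degree
on each component, and let $D$ be its polar divisor. By minimality $z$ is
separable, so $u=F^*F^*z-z$ is nonzero on $Y_0$. For
$\omega\in H^0(Y_0,\Omega(-D))$ and $\eta\in H^0(F(Y_0),\Omega(-F^*D))$ we
have $b(z\omega,\eta)=b(\omega,(F^*z)\eta)$, and therefore
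\[
a(z\omega,\eta)-a(\omega,(F^*z)\eta)
   =\langle\xi,\;u\cdot F^*\eta\cdot\omega\rangle .
\]
The left side is a bilinear form of rank at most $2\rho$. It thus vanishes
identically in $\omega$ for all $\eta$ in a space of dimension at least
$g-pn-2\rho$. Now $uF^*\eta$ is a section of $\Omega^{\otimes p}(D)$, so
for these $\eta$ Serre duality shows that $\xi uF^*\eta=0$ in
$H^1(Y_0,\calO(D))$. Let $W$ consist of the corresponding forms
$\iota\eta$, and let $Z$ be the restriction of $\divi u+D+F^*F^*D$
to~$Y_0$.
\end{proof}

The next lemma uses Castelnuovo's genus bound, which is valid in every
characteristic~\cite{rathmann}. We need only this case: a nondegenerate
integral curve of degree less than $3s$ in $\PP^s$ has geometric genus at
most $3s$.

\begin{lemma}
\label{L:clifford}
Let $B$ be an effective divisor of degree $d\le g/2$ on a curve $Y_0$ of
genus $g$ over $k$, and let $s=h^0(B)-1$. If $s>d/3$, then the functions in
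$H^0(B)$ come from the quotient of $Y_0$ by an involution, and the genus
$g_1$ of this quotient is at most $d/2-s$.
\end{lemma}

\begin{proof}
The image of $Y_0$ in $\PP^s$ has degree at least $s>d/3$, so the map onto
the image has degree $1$ or $2$. In the first case the theorems of
Castelnuovo and Clifford give $g\le3s\le3d/2<g$, which is absurd. In the
second case the map is separable because $p$ is odd. The normalized image
has a linear series of dimension $s$ and degree at most $d/2<2s$. By
Clifford's theorem this series is nonspecial, and Riemann--Roch gives the
bound on $g_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{P:rank}}]
We work on $Y_0$, with $W$ and $Z$ as in Lemma~\ref{L:shift}. Write
$\kappa=g-\dim W$ and $q=\deg Z$. We may assume that $g>120\,np^2$. Let
$w$ be the largest power of $z$ whose degree $m$ satisfies
$d:=pm+q\le g/2$, and let $A$ be its polar divisor. Then
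\begin{equation}
\label{EQ:m}
g/2<pm+pn+q .
\end{equation}
Put $B=pA+Z$ and $s=h^0(B)-1$.

For $\eta\in W$ there are sections $f_{\eta,\alpha}$ of $\calO(Z)$ over
$U_\alpha$ with $f_{\eta,\beta}-f_{\eta,\alpha}=\xi_{\alpha\beta}\eta^p$.
We choose them to be $p$-linear in $\eta$. By~\eqref{EQ:DI}, the forms
\[
\theta_\eta=\zeta_\alpha(\eta^p)-df_{\eta,\alpha}
\]
glue to a section of $\Omega(2Z)$, and $\mathcal C\theta_\eta=\eta$. So the
$\theta_\eta$ form a vector space of dimension $g-\kappa$.

Let $\Theta$ be any subspace of this space. We estimate the dimension of
$\Theta+w^p\Theta$ in two ways. If $\theta$ and $w^p\theta$ both lie in
$\Theta$, then $\theta$ is a section of $\Omega(2Z-pA)$. Since
$h^0(pA-2Z)\le s+1$, Riemann--Roch gives
\[
\dim(\Theta+w^p\Theta)\ge2\dim\Theta-(g+2q-pm+s).
\]
On the other hand, $\mathcal C$ sends $\theta_\eta+w^p\theta_{\eta'}$ to
$\eta+w\eta'$, which lies in the space $H^0(\Omega(A))$ of dimension
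$g+m-1$. Let $e$ be the dimension of the kernel of $\mathcal C$ on
$\Theta+w^p\Theta$. Comparing the two estimates, we find
\begin{equation}
\label{EQ:count}
(p-1)m\le2(g-\dim\Theta)+2q+s+e .
\end{equation}
If $\eta+w\eta'=0$, then the functions
$f_{\eta,\alpha}+w^pf_{\eta',\alpha}$ glue to some $f\in H^0(B)$, and
$\theta_\eta+w^p\theta_{\eta'}=-df$. So the kernel lies in $dH^0(B)$, and
$e\le s$.

We claim that
\begin{equation}
\label{EQ:claim}
(p-1)m\le2\kappa+6q+2d/3 .
\end{equation}
If $s\le d/3$, this follows from~\eqref{EQ:count} when we take $\Theta$ to
consist of all the $\theta_\eta$. Otherwise, let $\tau$ be the involution
from Lemma~\ref{L:clifford}; it fixes $w$. Take $\Theta$ to consist of the
$\theta_\eta$ that are negated by $\tau$. The invariant sections of
$\Omega(2Z+2\tau Z)$ form a space of dimension at most $g_1+2q$, so
$g-\dim\Theta\le\kappa+g_1+2q$.

In this case $e=0$. Indeed, an element of the kernel is negated by $\tau$,
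so it equals $df$ for some $f\in H^0(B+\tau Z)$ with $\tau f=-f$. The
divisor $B+\tau Z$ is pulled back from the quotient. If $f$ were nonzero,
the effective divisor $\divi f+B+\tau Z$, whose degree is at most $g$,
would have odd multiplicity at each fixed point of $\tau$. But
$g_1<d/6$, so there are $2g+2-4g_1>g$ fixed points. Since
$2g_1+s\le d-s<2d/3$, we again obtain~\eqref{EQ:claim}.

Finally, $p-1\ge4p/5$ and $d=pm+q$, so~\eqref{EQ:claim} gives
$pm\le15\kappa+50q$. With~\eqref{EQ:m} and Lemma~\ref{L:shift} this yields
\[
g/2<30\rho+16pn+51n(p^2+1)\le30\rho+60\,np^2 . \qedhere
\]
\end{proof}

\begin{remark}
\label{R:gonality}
A function of degree $n$ on a $p$-adic curve makes the function field of
each geometric component of the stable reduction an extension of degree at
most $n$ of a rational function field. So these components have gonality
at most~$n$.
\end{remark}

\begin{proof}[Proof of Theorem~\textup{\ref{T:good}}]
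Let $\calY$ be the smooth model of $C$. The real multiplication splits
$\calH\otimes\overline{\QQ}_p$ into $g$ planes, each stable under $\varphi$
and nondegenerate for the polarization, and $\Fil\otimes\overline{\QQ}_p$
is the sum of its intersections with them. On each plane $\varphi$ has
determinant $p$, so $T$ acts there as a scalar. Thus $T$ preserves $\Fil$,
and we apply Proposition~\ref{P:rank} with $\rho=0$.
\end{proof}

\section{Curves with bad reduction}
\label{S:bad}

\begin{proposition}
\label{P:local}
Let $p\ge17$. Let $C$ be a curve of genus $g\ge2$ and gonality $n$ over
$\QQ_p$ whose Jacobian is isogenous to a product of $g$ elliptic curves,
$\beta$ of which have bad reduction. Let $Y_0$ be the normalization of a
geometric component of the stable reduction of $C$, let $g_0$ be its
genus, and let $\nu$ be the total number of points above nodes on $Y_0$
and its Galois conjugates. Then
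\[
g_0\le120\,np^2+60(\beta+74\nu).
\]
\end{proposition}

The idea is to cut $C$ near the nodes and fill the holes with discs. Most
differentials on $C$ then agree modulo $p^2$ with holomorphic
differentials on the new curve.

\begin{proof}
Let $L=L_0(p^{1/12})$, where $L_0/\QQ_p$ is unramified and so large that
$L$ is Galois over $\QQ_p$. The elliptic factors are semistable over $L$,
so $C$ has a stable model $\calX$ over $\calO_L$. Enlarging $L_0$, we may
assume that the components and the branches at the nodes of its special
fiber $X$ are all rational.

For $\sigma$ in the inertia group of $\QQ_p$ and $\ell\ne p$, the rank of
$\sigma-1$ on the $\ell$-adic $H^1$ of $C$ is at most $2\beta$. The $H^1$
of the normalization of $X$ is a subquotient of this space. If $\sigma$
moves $Y_0$ or acts nontrivially on it, the rank is at least $g_0-1$, by
Riemann--Hurwitz, and we are done. So assume that inertia acts trivially on
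$Y_0$. The disjoint union of the conjugates of $Y_0$ then descends to a
smooth curve $Y$ over $\FF_p$, possibly geometrically disconnected. Let
$\Sigma$ be its set of $\nu$ points above nodes, and let
$U=Y\setminus\Sigma$.

\emph{Step 1: a smooth lift of $Y$.}
At the node below $x\in\Sigma$, the completed local ring of $\calX$ is
$\calO_L[[t_x,t_x']]/(t_xt_x'-\varpi)$, where $t_x$ is a parameter on the
branch $x$ and $v(\varpi)\ge1/12$. We can arrange that
$\sigma t_x=t_{\sigma x}$ for all $\sigma\in\Gal(L/\QQ_p)$. To do so, start
with a $t_x$ whose restriction to the branch is fixed by the stabilizer
$S$ of $x$, and replace it with $\sum_{\sigma\in S}\sigma(ct_x)$, where
$c\in\calO_L$ satisfies $\sum_{\sigma\in S}\sigma c=1$. Such a $c$ exists
because $L$ is tame, and $t_x$ is only multiplied by a unit.

Let $\calW\subset C_L^{\mathrm{an}}$ be the union of the tube of $U$ and the
disjoint annuli $0<v(t_x)<1/24$. Gluing the disc $v(t_x)>0$ to each
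annulus gives a projective curve with good reduction $Y$
(see~\cite{coleman}). The Galois group acts on its smooth model. Since
inertia is tame and acts trivially on the special fiber, this model
descends to a smooth lift $\calY$ of $Y$ over $\ZZ_p$. We use the notation
of Section~\ref{S:obstruction} for $\calY$. The group
$H^1_{\mathrm{dR}}(\calW)=H^1_{\mathrm{rig}}(U)\otimes L$ contains
$\calH\otimes L$, compatibly with Frobenius. Write $[\omega]$ for the class
in this group of a differential $\omega$.

\emph{Step 2: a lattice stable under $T$.}
Let $J'$ be the quotient of $\Jac C$ by the abelian subvariety generated
by its bad factors. It extends to an abelian scheme over $\ZZ_p$. Let $M$
be the module of invariant differentials of this scheme, which has rank
$g-\beta$. The operator $\varphi+p\varphi^{-1}$ preserves the de Rham
lattice of $J'$, and is a scalar on the cohomology of each elliptic factor.
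It therefore preserves $M$, and we denote its restriction by $T$ as well.

We regard elements of $M$ as differentials on $C$. A map over $\QQ_p$ from
$C$ to an elliptic curve with good reduction reduces to a map on $U$ that
is defined over $\FF_p$, so pullback along it commutes with Frobenius.
Hence
\begin{equation}
\label{EQ:T}
[T\omega]=(\varphi+p\varphi^{-1})[\omega]\qquad\text{for }\omega\in M .
\end{equation}
The ramification index of $L$ is less than $p-1$, so $\Jac C\to J'$ is
surjective on the Lie algebras of the N\'eron models over $\calO_L$
\cite[\S7.5, Thm.~4]{BLR}. Thus $M\otimes\calO_L$ is a direct summand of
$H^0(\calX,\omega_{\calX})$.

\emph{Step 3: removing the poles.}
Expand $\omega\in M$ at $x\in\Sigma$ as $\sum_j c_{x,j}t_x^j\,dt_x/t_x$.
As $\omega$ is a section of $\omega_\calX$, we have $v(c_{x,-j})\ge j/12$
for $j\ge0$. Let $M'$ be the set of $\omega\in M$ for which both $\omega$
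and $T\omega$ have $c_{x,-j}=0$ whenever $x\in\Sigma$ and $0\le j\le36$.
The coefficients are Galois equivariant in $x$, so $M'$ is a direct
summand of $M$ of corank at most $74\nu$. Note that $v(c_{x,-j}/j)\ge2$ for
$j>36$.

By Riemann--Roch, for each $x$ and $j>0$ there is an integral differential
$\eta_{x,j}$ on $\calY_{\calO_L}$ whose only pole is at $t_x=0$, with
principal part $d(t_x^{-j})$. Its class lies in $\calH\otimes\calO_L$,
because this principal part has an integral primitive. For $\omega\in M'$
the series
\[
\omega_0=\omega+\sum_{x\in\Sigma}\sum_{j>36}\frac{c_{x,-j}}{j}\,\eta_{x,j}
\]
converges on $\calW$ and has no polar terms on the annuli. It therefore
extends over the discs to an element of $\Fil\otimes\calO_L$. This element
has the same reduction on $Y$ as $\omega$, and
$[\omega]-[\omega_0]\in p^2\calH\otimes\calO_L$. The same argument applies
to $T\omega$, so~\eqref{EQ:T} shows that
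$T[\omega_0]\in(\Fil+p^2\calH)\otimes\calO_L$. In other words, the
reduction of $\omega$ on $Y$ lies in the kernel of $a$.

By Step~2, the reductions of the elements of $M'$ span a subspace of
codimension at most $\beta+74\nu$ in $H^0(X_k,\omega_X)$. Intersecting it
with the subspace $H^0(Y_k,\Omega)$, we see that $a$ has rank at most
$\beta+74\nu$. Proposition~\ref{P:rank} and Remark~\ref{R:gonality} finish
the proof.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}
\label{S:proof}

In this section, constants implied by $\ll$, $\gg$ and $O$ depend only on
$K$.

For a prime $v$ of $K$, let $\Gamma_v$ be the dual graph of the stable
reduction of $C$. Give each edge a length equal to the thickness of its
node, measured so that a uniformizer of $K_v$ has valuation $1$. Let
$\delta_v$ be the total length, let $r(x,y)$ be the effective resistance
between two points, and let $g_x$ be the genus at a vertex $x$. The numbers
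$K_x=2g_x-2+\operatorname{val}(x)$ are nonnegative and sum to $2g-2$.
Zhang's invariant is
\[
\eps_v=\sum_xK_x\int r(x,y)\,d\mu(y),
\]
where the admissible measure $\mu$ is positive and has mass $g_y/g$ at each
vertex $y$ \cite[\S4.1]{zhang2}.

We combine three known results. The arithmetic Noether formula~\cite{MB}
expresses $12h_F(\Jac C)$, up to a constant times $g$, as the normalized
sum of the self-intersection $\omega^2$, the terms $\delta_v\log Nv$, and
Faltings's archimedean invariants $\delta$. Zhang~\cite{zhang} proved that
$\omega^2\ge\sum\eps_v\log Nv$. Wilms~\cite{wilms} proved that
$\delta>-2g\log(2\pi^4)$. Together these give
\begin{equation}
\label{EQ:noether}
\sum_v(\delta_v+\eps_v)\log Nv\le12\,[K:\QQ]\,h_F(\Jac C)+O(g).
\end{equation}
We bound the left side from below and the right side from above. Let
$\beta_v$ be the number of indices $i$ for which $E_i$ has bad reduction
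at $v$.

\begin{lemma}
\label{L:graph}
If $K_v=\QQ_p$ with $17\le p\le\sqrt{g/480}\,/n$, then
$\beta_v+\delta_v+\eps_v\gg g/n$.
\end{lemma}

\begin{proof}
Every edge has length at least $1/12$, so there are at most $12\delta_v$
edges. Let $G$ be the largest of the $g_x$. Proposition~\ref{P:local}, with
$\nu\le24\delta_v$, gives
\[
nG+12\delta_v\le g/4+O\bigl(n(\beta_v+\delta_v)\bigr).
\]
So we may assume that $nG+12\delta_v\le g/2$.

A function of degree $n$ on $C$ induces a harmonic morphism $\Phi$ of
degree $n$ from the Berkovich analytification of $C$ to the Berkovich
line, over a complete algebraically closed field. It stretches each small
edge by its local degree~\cite{ABBR}. Suppose $\Phi(x)$ and $\Phi(y)$ are at
distance $l$. Take the function on the line that has slope $1$ between
these points and is locally constant elsewhere. Its pullback changes by
$l$ between $x$ and $y$, and has Dirichlet energy at most $nl$ on
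$\Gamma_v$. By Dirichlet's principle, $r(x,y)\ge l/n$.

Fix a vertex $x$. If $y$ is a vertex with $l<1/24$, lift the segment from
$\Phi(y)$ to $\Phi(x)$ to a path starting at $y$. It ends at a point of
$\Phi^{-1}(\Phi(x))$ whose distance from $y$ is less than $1/24$. Distinct
vertices give distinct points, so there are at most $n$ such $y$. The
first Betti number of $\Gamma_v$ is at most $12\delta_v$, so the other
vertices have total genus at least $g-12\delta_v-nG\ge g/2$. Therefore
\[
\eps_v\ge(2g-2)\cdot\frac12\cdot\frac1{24n}. \qedhere
\]
\end{proof}

The isogeny in Theorem~\ref{T:main} may have enormous degree, so the usual
estimate for the change of height under an isogeny is not enough to bound
$h_F(\Jac C)$. We remove one elliptic curve at a time instead.

\begin{lemma}
\label{L:height}
If $0\to B\to A\to E\to0$ is an exact sequence of completely split abelian
varieties over $K$ with $\dim E=1$, then $h_F(A)\le h_F(B)+h_F(E)+O(1)$.
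\end{lemma}

\begin{proof}
For each prime $v$, of residue characteristic $\ell$, fix a finite
extension $L_v/K_v$ over which every elliptic curve defined over $K_v$ is
semistable. When $\ell\ge5$ we take its ramification index to be $12$.
Write $\Lie$ for the Lie algebra of the N\'eron model over $L_v$. Let $i_v$
be the length of the cokernel of $\Lie A\to\Lie E$, and let $j_v$ be the
length of the kernel of this map modulo $\Lie B$. The natural isomorphism
$\det\omega_A\cong\det\omega_B\otimes\omega_E$ is an isometry at the
infinite places, so
\[
h_F(A)-h_F(B)-h_F(E)
=\frac1{[K:\QQ]}\sum_v\frac{i_v-j_v}{e(L_v/K_v)}\log Nv .
\]
If $\ell>12[K:\QQ]+1$ then $i_v=0$, by \cite[\S7.5, Thm.~4]{BLR}. It
remains to bound $i_v$ in terms of $L_v$ at each of the other primes.

Let $\hat A$ and $\hat E$ be the formal groups. The map
$T_\ell A\to T_\ell E$ is surjective, and by semistability the inertia
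group $I$ of $L_v$ acts trivially on $T_\ell A/T_\ell\hat A$. So the image
of $T_\ell\hat A$ contains $N=\sum_{\sigma\in I}(\sigma-1)T_\ell E$. The
index of $N$ in $T_\ell\hat E$ is bounded in terms of $L_v$. When $\hat E$
has height $1$, this holds because $I$ acts on $T_\ell\hat E$ by the
cyclotomic character. When it has height $2$, the group $T_\ell E/N$ is
finite, and is a group of unramified torsion points in the formal group of
an isogenous curve; the order of such a group is bounded in terms of the
ramification index of $L_v$.

Let $\calO$ be the ring of integers of a completed algebraic closure of
$L_v$. For $\ell$-divisible groups $\mathcal G$ over the integers of
$L_v$, Fontaine \cite[\S5]{fontaine} constructs a functorial map
$T_\ell\mathcal G\otimes\calO\to\Lie\mathcal G\otimes\mathcal L$. Here
$\mathcal L$ is a free $\calO$-module of rank one that is independent of
$\mathcal G$, and the cokernel is killed by a power of $\ell$ that depends
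only on $L_v$. Applying this to $\hat A\to\hat E$ bounds $i_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:main}}]
The Jacobian has a filtration by abelian subvarieties whose successive
quotients $E_i'$ are isogenous over $K$ to the $E_i$. By the theorem of
Masser and W\"ustholz~\cite{MW}, there is a geometric isogeny of degree
$O(h(E_i)^4)$ between $E_i$ and $E_i'$, so $h_F(E_i')\ll h(E_i)$.
Lemma~\ref{L:height} now gives $h_F(\Jac C)\ll gh$. Considering
discriminants, we also have $\sum_v\beta_v\log Nv\ll gh$. With
\eqref{EQ:noether}, this shows that
\[
\sum_v(\beta_v+\delta_v+\eps_v)\log Nv\ll gh ,
\]
and all the terms on the left are nonnegative.

Let $P=\sqrt{g/480}\,/n$. If $P$ is larger than a constant depending on
$K$, the prime ideal theorem shows that $\sum\log Nv\ge P/2$, where the sum
is over the primes covered by Lemma~\ref{L:graph}. That lemma then gives
$Pg/n\ll gh$. So in every case $P\ll nh$, which says that $g\ll n^4h^2$.
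\end{proof}

Corollary~\ref{C:hyper} is the case $n=2$.

\section{Application: Hyperelliptic equations with split Jacobians}
\label{S:app}

Proposition~\ref{P:local} also constrains the equation of the curve, with
no need for Arakelov theory.

\begin{theorem}
\label{T:equations}
There is an absolute constant $c>0$ such that the following holds for all
large $g$. Let $f$ be a squarefree binary form of degree $2g+2$ over $\ZZ$,
and suppose the Jacobian of $y^2=f$ is completely split over $\QQ$. Then
$f$ has a coefficient of absolute value at least $\exp(c\sqrt g)$.
\end{theorem}

\begin{proof}
Let $\Delta$ be the discriminant of $f$, and let $p$ be a prime with
$17\le p\le\sqrt{g/480}$. We claim that $v_p(\Delta)\gg g$. This is clear
if $p$ divides $f$. Otherwise, let $m$ be the sum of the multiplicities of
the repeated roots of $f$ modulo $p$, so that $v_p(\Delta)\ge m/2$. We may
assume that $m\le g$.

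The normalization of the reduction of $y^2=f$ then gives a component of the
stable reduction. It is defined over $\FF_p$, it has genus
$g_0\ge g-m/2$, and it has at most $m$ points above nodes. Its cohomology
is an unramified subquotient, of weight one, of the cohomology of the
curve. An elliptic curve with bad reduction has no such subquotient, so
$\beta\le g-g_0\le m/2$. Proposition~\ref{P:local} gives
$g-m/2\le g/2+O(m)$, which proves the claim.

Summing over $p$, we find that $\log|\Delta|\gg g^{3/2}$. On the other
hand, if $\|f\|$ is the largest absolute value of a coefficient, then
$\log|\Delta|\le(4g+2)\log\|f\|+O(g\log g)$. The theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABBR} O.~Amini, M.~Baker, E.~Brugall\'e and J.~Rabinoff,
\emph{Lifting harmonic morphisms I: metrized complexes and Berkovich
skeleta}, Res. Math. Sci. \textbf{2} (2015), Art.~7.

\bibitem{auffarth} R.~Auffarth, \emph{A completely decomposable modular
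Jacobian of dimension $1777$}, arXiv:2611.16963.

\bibitem{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron
models}, Springer, 1990.

\bibitem{chen} J.~Chen, \emph{On the Coleman--Oort conjecture},
arXiv:2612.29287.

\bibitem{CLZ} K.~Chen, X.~Lu and K.~Zuo, \emph{On a question of Ekedahl and
Serre}, arXiv:1703.10377.

\bibitem{coleman} R.~F. Coleman, \emph{Reciprocity laws on curves},
Compositio Math. \textbf{72} (1989), 205--235.

\bibitem{DI} P.~Deligne and L.~Illusie, \emph{Rel\`evements modulo $p^2$ et
d\'ecomposition du complexe de de Rham}, Invent. Math. \textbf{89} (1987),
247--270.

\bibitem{DO} B.~Dwork and A.~Ogus, \emph{Canonical liftings of Jacobians},
Compositio Math. \textbf{58} (1986), 111--131.

\bibitem{ES} T.~Ekedahl and J.-P. Serre, \emph{Exemples de courbes
alg\'ebriques \`a jacobienne compl\`etement d\'ecomposable}, C. R. Acad.
Sci. Paris S\'er. I \textbf{317} (1993), 509--513.

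\bibitem{EHR} N.~D. Elkies, E.~W. Howe and C.~Ritzenthaler, \emph{Genus
bounds for curves with fixed Frobenius eigenvalues}, Proc. Amer. Math. Soc.
\textbf{142} (2014), 71--84.

\bibitem{fontaine} J.-M. Fontaine, \emph{Formes diff\'erentielles et modules
de Tate des vari\'et\'es ab\'eliennes sur les corps locaux}, Invent. Math.
\textbf{65} (1982), 379--409.

\bibitem{ihara} Y.~Ihara, \emph{Lifting curves over finite fields together
with the characteristic correspondence $\Pi+\Pi'$}, J. Algebra \textbf{75}
(1982), 452--483.

\bibitem{kukulies} S.~Kukulies, \emph{On Shimura curves in the Schottky
locus}, arXiv:0705.4432.

\bibitem{MW} D.~Masser and G.~W\"ustholz, \emph{Estimating isogenies on
elliptic curves}, Invent. Math. \textbf{100} (1990), 1--24.

\bibitem{MB} L.~Moret-Bailly, \emph{La formule de Noether pour les surfaces
arithm\'etiques}, Invent. Math. \textbf{98} (1989), 491--498.

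\bibitem{ogg} A.~P. Ogg, \emph{Hyperelliptic modular curves}, Bull. Soc.
Math. France \textbf{102} (1974), 449--462.

\bibitem{rathmann} J.~Rathmann, \emph{The uniform position principle for
curves in characteristic $p$}, Math. Ann. \textbf{276} (1987), 565--579.

\bibitem{serre} J.-P. Serre, \emph{R\'epartition asymptotique des valeurs
propres de l'op\'erateur de Hecke $T_p$}, J. Amer. Math. Soc. \textbf{10}
(1997), 75--102.

\bibitem{wilms} R.~Wilms, \emph{New explicit formulas for Faltings'
delta-invariant}, Invent. Math. \textbf{209} (2017), 481--539.

\bibitem{zhang} S.~Zhang, \emph{Admissible pairing on a curve}, Invent.
Math. \textbf{112} (1993), 171--193.

\bibitem{zhang2} S.~Zhang, \emph{Gross--Schoen cycles and dualising sheaves},
Invent. Math. \textbf{179} (2010), 1--73.

\end{thebibliography}

\end{document}
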